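\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\dS}{S^2_1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sH}{\mathsf H}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\e}{\varepsilon}

\title{Holomorphic disks and Zoll deformations\\ of the de Sitter plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
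A Lorentzian surface is spacelike Zoll if its spacelike geodesics are simple
closed curves of equal length. We prove a Lorentzian counterpart of
Guillemin's deformation theorem. A smooth symmetric two-tensor on the de Sitter
plane is tangent to a $C^1$ family of smooth spacelike Zoll metrics of length
$2\pi$ if and only if its integral over every closed geodesic vanishes.
No symmetry, parity or growth condition is imposed. For odd conformal
deformations with compact support, the family can be chosen smooth in the
parameter. The metrics are constructed from holomorphic disks whose boundaries
lie partly on the space of spacelike geodesics and partly on the space of
timelike geodesics.
\end{abstract}

\noindent
{\it Mathematics Subject Classifications} (2020): 53C22, 53C50, 53C28, 44A12.\\
{\it Keywords}: Zoll surface, de Sitter space, holomorphic disks, Radon transform.

\section{Introduction}

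The round metric is far from being the only metric on the two-sphere all of
whose geodesics are closed. Funk \cite{Funk} found that the initial velocity of
a conformal deformation through such metrics, with the length kept fixed, must
have zero integral over each great circle, and hence must be odd. Guillemin
\cite{Gui} proved that there is no other obstruction: every odd function occurs.

In Lorentzian geometry the role of the round sphere is played by the de Sitter
plane $(\dS,g_0)$. It is {\it spacelike Zoll}, which means that all its
spacelike geodesics are simple closed curves of one length. Mounoud and Suhr
showed that a spacelike Zoll surface is a cylinder or a M\"obius strip
\cite{MS1}. In \cite{MS2}, extending examples of Boucetta, they constructed
three families with a Killing field. By blending these constructions they also
obtained examples without a global Killing field. All these examples are
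described by functions of one variable. The introduction of \cite{MS2} points to
Guillemin's theorem as one of the two major Riemannian results that assume no
symmetry, but we know of no Lorentzian version of it in the literature.
This leaves the following question:
\begin{itemize}
\item Which infinitesimal deformations of the de Sitter plane are tangent to
families of spacelike Zoll metrics?
\end{itemize}

Our main theorem (Theorem \ref{Thm:main}) answers it for families of class $C^1$
in the parameter. With the length normalized to $2\pi$, the initial velocities
are exactly the smooth symmetric two-tensors $h$ satisfying
\begin{equation}\label{eq:zero}
 \int_\gamma h(\gamma',\gamma')\,ds=0
 \qquad\text{for every spacelike geodesic $\gamma$ of $g_0$.}
\end{equation}
The tensor $h$ may grow arbitrarily fast at infinity, and each metric of the
family is smooth on the whole cylinder. If $h=2fg_0$, where $f$ is odd and
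suitably regular at infinity, we obtain a family which is smooth in the
parameter (Theorem \ref{Thm:smooth}).

The problem differs from the Riemannian one in two ways. The space of closed
geodesics is not compact, since they degenerate to null lines, and it must be
controlled all at once. Moreover, \eqref{eq:zero} has non-trivial {\it even}
solutions (Remark \ref{Rem:even}).

After fixing notation in Section \ref{Sect:dS}, we construct in Section
\ref{Sect:disks} a family of holomorphic disks from a function $k$ of two
variables. This family extends to the conformal boundary of $\dS$, which
restores compactness. In Section \ref{Sect:metric} we show that the disks define
a spacelike Zoll metric. In Section \ref{Sect:linear} we compute the derivative
of the metric with respect to $k$. It is an integral transform, and its range is
dense among the conformal solutions of \eqref{eq:zero}. The theorems are deduced
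in Section \ref{Sect:main}.

The use of holomorphic disks for Zoll surfaces, including the Lagrangian
condition relative to a conic, is due to LeBrun and Mason \cite{LM02,LM10}.
Bohr and Paternain \cite{BP} have extended it to magnetic systems. In the
Riemannian theory the conic is disjoint from the boundaries of the disks.
Here it cuts each boundary into two arcs, and the boundary conditions on these
arcs can be deformed independently away from the conic. On one of the arcs no
parity is required, and this accounts for the even deformations. We also use two
known facts from integral geometry, stated in Section \ref{Sect:linear}: the
bijectivity of the hemispherical transform on odd functions \cite{Nak,Rub}, and
Helgason's range theorem \cite{Hel}.

\section{The de Sitter plane}\label{Sect:dS}

This section collects the formulas we need for the standard metric, and the
necessary condition for a deformation.

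\paragraph{Minkowski space}
On $\R^3$ we put $\inn uv=-u_0v_0+u_1v_1+u_2v_2$ and $Q(u)=\inn uu$, and we
define the cross product by $\inn{u\times v}{w}=\det(u,v,w)$. These operations
are extended complex bilinearly to $\C^3$. Since
$u\times(c\times u)=\inn cu u-Q(u)c$, we have
\begin{equation}\label{eq:cross}
 \det(u,c\times u,v)=-Q(u)\inn cv \qquad\text{if }\inn uv=0.
\end{equation}
Let $\dS=\{Q=1\}$ with the induced metric $g_0$, and let
$H^2=\{u\mid Q(u)=-1,\ u_0>0\}$. The words {\it odd} and {\it even} refer to the
map $u\mapsto-u$.

\paragraph{Null coordinates}
We write the points of $\dS$ as
$$ p=\frac1{\sin\beta}(\cos\beta,\cos\phi,\sin\phi),
 \qquad \phi\in\R/2\pi\Z,\quad 0<\beta<\pi. $$
Allowing $0\le\beta\le\pi$ gives the {\it closed cylinder}. In the coordinates
$x=\phi-\beta$ and $y=\phi+\beta$, which are defined modulo $(2\pi,2\pi)$,
$$ g_0=\frac{d\phi^2-d\beta^2}{\sin^2\beta}=\frac{dx\,dy}{\sin^2\beta}. $$
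Put $n(x)=(1,\cos x,\sin x)$. The plane $p^\perp$ is spanned by the null vectors
$n(x)$ and $n(y)$. Direct calculation gives
\begin{gather}
 \inn{n(x)}{n(y)}=-2\sin^2\beta,\qquad
 n(x)\times n(y)=-2\sin^2\beta\;p, \label{eq:nn}\\
 \det(n(x),v,n'(x))=\inn{n(x)}v\qquad(v\in\C^3). \label{eq:nvn}
\end{gather}

\paragraph{Closed geodesics}
Let $r=\cos\beta$. The spacelike geodesics are the curves
$\gamma_\zeta=\{r=\zeta_1\cos\phi+\zeta_2\sin\phi\}$, where $\zeta\in\R^2$ and
$|\zeta|<1$. Their length is $2\pi$, and their line element is
\begin{equation}\label{eq:ds}
 ds=\frac{\sqrt{1-|\zeta|^2}}{1-r^2}\,d\phi.
\end{equation}
We denote by $\cN$ the space of $f\in C^\infty(\dS)$ such that
$\int_{\gamma_\zeta}f\,ds=0$ for all $\zeta$.

\begin{Rem}\label{Rem:even}
The space $\cN$ contains all odd functions. By \eqref{eq:ds} it also contains
$(1-r^2)r^j\cos m\phi$ for all integers $m>j\ge0$. For example,
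$f=\sin^2\beta\cos4\phi$ is an even element of $\cN$. The variation of the
curvature in the direction $2fg_0$ is
$-\sin^2\beta\,(f_{\phi\phi}-f_{\beta\beta})-2f=12\sin^4\beta\cos4\phi$,
so this deformation is not induced by a vector field.
\end{Rem}

\paragraph{The first variation}
Spaces of smooth functions and tensors on $\dS$ carry the Fr\'echet topology of
locally uniform convergence of all derivatives. A {\it $C^1$ family} is a $C^1$
curve in such a space.

\begin{Lem}\label{Lem:first}
Let $g_t$ be a $C^1$ family of spacelike Zoll metrics passing through $g_0$ with
velocity $h$. Suppose that the common length $L(t)$ of the spacelike geodesics
is a $C^1$ function. Then $\int_\gamma h(\gamma',\gamma')\,ds=2L'(0)$ for every
spacelike geodesic $\gamma$ of $g_0$.
\end{Lem}
\begin{proof}
Let $\gamma_t$ be the $g_t$-geodesic with the same initial point and direction
as $\gamma$, parametrized with constant speed on $\R/2\pi\Z$. This is a $C^1$
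family of closed curves. Differentiate its $g_t$-length at $t=0$. The variation
of the curve contributes nothing, because $\gamma$ is a closed geodesic.
\end{proof}

\section{Holomorphic disks}\label{Sect:disks}

In this section we deform $\R^3\setminus\{0\}$ inside $\C^3$ and attach
holomorphic disks to the result.

\paragraph{Boundary conditions}

\begin{Def}
Let $\cK$ be the space of smooth real functions $k$ on $\R^3\setminus\{0\}$
which are positively homogeneous of degree $-1$, and odd in some conic
neighborhood of the light cone $\{Q=0\}$.
\end{Def}

In this section and the next, $k$ varies in a sufficiently small neighborhood of
$0$ in a finite-dimensional subspace $E\subset\cK$. Writing $\nabla k$ for the
Minkowski gradient, we set
$$ \eta(\xi)=\xi\times\nabla k(\xi),\qquad
 \rho(\xi)=\sqrt{1+Q(\xi)Q(\eta(\xi))},\qquad
 m_k(\xi)=\frac{Q(\xi)\,\eta(\xi)}{\rho(\xi)}. $$
These are homogeneous of degrees $-1$, $0$ and $1$ respectively. The map $m_k$
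vanishes on the light cone and is odd near it. Since $\inn\xi\eta=0$,
\begin{equation}\label{eq:Qreal}
 Q(\xi+im_k(\xi))=Q(\xi)/\rho(\xi)^2.
\end{equation}
If $Q(\xi)=\e=\pm1$, then $\xi+im_k(\xi)$ is a positive multiple of
\begin{equation}\label{eq:z}
 z_k(\xi)=\rho(\xi)\,\xi+i\e\,\eta(\xi),\qquad Q(z_k(\xi))=\e.
\end{equation}
Let $\Upsilon$ be the holomorphic two-form $\Upsilon_z(u,v)=\det(z,u,v)$ on
$\C^3$. Its restriction to each of the complex surfaces $\{Q=\pm1\}$ is closed.

\begin{Lem}\label{Lem:Lagr}
The two-form $z_k^*\Upsilon$ is real, both on $H^2$ and on $\dS$.
\end{Lem}
\begin{proof}
Consider the four-manifold of real pairs $(\xi,B)$ with $Q(\xi)=\e$,
$\inn\xi B=0$ and $1+\e Q(B)>0$. On it we define
$$ z=\sqrt{1+\e Q(B)}\;\xi+iB,\qquad \varpi=\det(\xi,B,d\xi). $$
We claim that $\Imag z^*\Upsilon=d\varpi$. For $c\in\R^3$, let $V_c$ be the
infinitesimal Lorentz transformation $(c\times\xi,c\times B)$. By
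\eqref{eq:cross},
$$ \iota_{V_c}z^*\Upsilon=-\e\inn c{dz},\qquad \varpi(V_c)=\e\inn cB. $$
As $\varpi$ is invariant, $\iota_{V_c}d\varpi=-\e\inn c{dB}$. Hence every $V_c$
lies in the kernel of $\Imag z^*\Upsilon-d\varpi$. Where $B\ne0$, these vectors
span a three-dimensional space, so this two-form vanishes. The claim follows by
continuity.

On the graph $B=\e\,\xi\times\nabla k$, formula \eqref{eq:cross} gives
$\varpi=dk$. Thus $d\varpi$ vanishes there.
\end{proof}

\paragraph{Existence of disks}
For $x,\alpha\in\R/2\pi\Z$ we put
$$ X^0(\theta)=n(x)\cos\theta+n'(x+\alpha)\sin\theta. $$
The two coefficient vectors are always linearly independent.

\begin{Prop}\label{Prop:disks}
There is an $\R^3$-valued function $X(\theta)$, smooth in $(k,x,\alpha,\theta)$
and equal to $X^0$ for $k=0$, with the following properties.
\begin{enumerate}
\item $X(\theta+\pi)=-X(\theta)$, \ $X(0)=n(x)$ and $X'(0)=n'(x+\alpha)$.
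\item Put $Z=X+im_k(X)$ for $0\le\theta\le\pi$. Then $e^{i\theta}Z(\theta)$
extends holomorphically in $w=e^{2i\theta}$ to $|w|<1$. The extension is smooth
on $|w|\le1$, jointly with the parameters.
\end{enumerate}
The functions obtained from two subspaces $E\subset E'$ agree for small $k\in E$.
\end{Prop}

This is an application of the implicit function theorem to an equation of
Bishop's type \cite{Bis}. The proof is given in Appendix \ref{App}.

\paragraph{Intersection with the light cone}
From now on $0\le\alpha\le\pi$.

\begin{Lem}\label{Lem:cone}
For small $k$, the curve $\theta\mapsto\R X(\theta)$ is an embedding of
$\R/\pi\Z$ in the projective plane. Moreover, there are smooth functions
$\theta_1$ and $y$ of $(k,x,\alpha)$ with the following properties.
\begin{enumerate}
\item $\theta_1=0$ for $\alpha\in\{0,\pi\}$, and $0<\theta_1<\pi/2$ otherwise.
\item $X(\theta)$ is future timelike for $0<\theta<\theta_1$ and spacelike for
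$\theta_1<\theta<\pi$, while $X(\theta_1)$ is a positive multiple of $n(y)$.
\item $\alpha\mapsto y-x$ is a diffeomorphism of $[0,\pi]$ onto $[0,2\pi]$.
\end{enumerate}
\end{Lem}
\begin{proof}
The variables $(x,\alpha,\theta)$ range over a compact set, so $X\to X^0$
uniformly with all derivatives as $k\to0$. This gives the first assertion.

Write $Q(X(\theta))=R(\theta)\sin\theta$. The function $R$ is smooth, and
$R(0)=-2\sin\alpha$. For $k=0$ we have $R=\sin\theta-2\sin\alpha\cos\theta$.
Hence, for small $k$, the function $R$ has a single zero $\theta_1$ modulo $\pi$.
This zero is simple and close to $\arctan(2\sin\alpha)$, and $R$ has the sign of
$\sin(\theta-\theta_1)$. The value of $R(0)$ now gives 1. The time component of
$X$ is close to $\cos\theta$, so it is positive on $[0,\theta_1]$. This gives 2.

For $k=0$ we have $y=x+2\alpha$, because
$n(x+2\alpha)=n(x)+2\sin\alpha\;n'(x+\alpha)$. In general we take the
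determination of $y$ close to this one, so that $\partial y/\partial\alpha>0$.
By 1, the values of $y-x$ at $\alpha=0$ and $\alpha=\pi$ are exactly $0$ and
$2\pi$. This gives 3.
\end{proof}

By property 3, the disks with $0<\alpha<\pi$ are parametrized by
$(x,y)\in\dS$. We use these parameters below. In particular, derivatives in $k$
are taken with $x$ and $y$ fixed.

\paragraph{Normalization}
Fix $(x,y)\in\dS$. By \eqref{eq:Qreal}, $Q(Z)$ vanishes at $\theta=0$ and
$\theta=\theta_1$. Therefore
$$ N=\frac{Q(Z)}{\sin\theta\,\sin(\theta-\theta_1)} $$
is a holomorphic function of $w$, continuous on the closed disk. It is real and
positive on the boundary, so it is a positive constant. We introduce
$$ \tau=\frac{\sin\theta}{\sin(\theta_1-\theta)},\qquad
 Y=\frac{Z}{\sqrt N\sin(\theta_1-\theta)},\qquad
 \tilde Y=\frac{Z}{\sqrt N\sin\theta}=\frac Y\tau. $$
The M\"obius map $w\mapsto\tau$ takes the disk to the upper half plane. The
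function $Y$ is holomorphic in $\tau$ and smooth up to the real axis, and the
same holds for $\tilde Y$ as a function of $\sigma=1/\tau$. We have
\begin{equation}\label{eq:ab}
 Q(Y)=-\tau,\quad Q(\tilde Y)=-\sigma,\quad
 Y|_{\tau=0}=a\,n(x),\quad \tilde Y|_{\sigma=0}=b\,n(y),
\end{equation}
where $a$ and $b$ are smooth positive functions of $(k,x,y)$.

Finally, let $\lambda=\sqrt\tau$ range over the first quadrant, and put
$$ q=\lambda^{-1}Y=\lambda\tilde Y,\qquad\text{so that}\quad Q(q)=-1. $$
With $\xi=X/\sqrt{|Q(X)|}$, the boundary conditions become
\begin{equation}\label{eq:bc}
 \begin{aligned}
 q&=z_k(\xi), & \xi&\in H^2, &&\text{for }\lambda\in\R_+
   &&(0<\theta<\theta_1),\\
 q&=i\,z_k(\xi), & \xi&\in\dS, &&\text{for }\lambda\in i\R_+
   &&(\theta_1<\theta<\pi).
 \end{aligned}
\end{equation}

\paragraph{The standard disks}
For $k=0$, the function $Y$ is affine in $\tau$. Hence
\begin{equation}\label{eq:std}
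 q=\lambda^{-1}e_-+\lambda e_+,\qquad e_-=a\,n(x),\quad e_+=b\,n(y).
\end{equation}
From $Q(q)=-1$ and \eqref{eq:nn} we get
\begin{equation}\label{eq:std2}
 2\inn{e_-}{e_+}=-1,\qquad 4ab\sin^2\beta=1,\qquad 2\,e_-\times e_+=-p.
\end{equation}

\section{Construction of the metrics}\label{Sect:metric}

We now show that the coefficients $a$ and $b$ of \eqref{eq:ab} define a
spacelike Zoll metric.

\paragraph{The Liouville form}

\begin{Prop}\label{Prop:Liouville}
Regard $q$ as a function of $(x,y,\lambda)$. Then
$$ q^*\Upsilon=d\vartheta,\qquad\text{where}\quad
 \vartheta=a\lambda^{-1}dx+b\lambda\,dy. $$
\end{Prop}
\begin{proof}
Let $D=\lambda\,\partial/\partial\lambda$. Since $q$ is holomorphic in $\lambda$,
$$ q^*\Upsilon=\frac{d\lambda}\lambda\wedge(A\,dx+B\,dy)+C\,dx\wedge dy, $$
where $A=\det(q,Dq,q_x)$, $B=\det(q,Dq,q_y)$ and $C=\det(q,q_x,q_y)$ are
holomorphic in $\lambda$. The form $d\lambda/\lambda$ is real on both boundary
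rays. By \eqref{eq:bc} and Lemma \ref{Lem:Lagr}, the functions $A,B,C$ are
therefore real on $\R_+$ and purely imaginary on $i\R_+$. So $\lambda A$ and
$B/\lambda$ are holomorphic functions of $\tau$ which are real for real
$\tau\neq0$. We have
$$ \begin{aligned}
 \lambda A&=2\det(Y,Y_\tau,Y_x)
   =-2\sigma^{-1}\det(\tilde Y,\tilde Y_\sigma,\tilde Y_x),\\
 B/\lambda&=2\tau^{-1}\det(Y,Y_\tau,Y_y)
   =-2\det(\tilde Y,\tilde Y_\sigma,\tilde Y_y).
 \end{aligned} $$
By \eqref{eq:ab}, $Y_y$ is parallel to $Y$ at $\tau=0$, and $\tilde Y_x$ is
parallel to $\tilde Y$ at $\sigma=0$. Thus both functions extend continuously to
$\tau=0$ and $\tau=\infty$. Being real on the whole boundary, they are
independent of $\tau$.

We evaluate $\lambda A$ at $\tau=0$, using \eqref{eq:nvn} and \eqref{eq:ab}:
$$ \lambda A=2a^2\det(n(x),Y_\tau,n'(x))=2a\inn Y{Y_\tau}=-a. $$
Evaluation at $\sigma=0$ gives $B/\lambda=b$ in the same way. It follows that
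$q^*\Upsilon-d\vartheta=C_0\,dx\wedge dy$ for some function $C_0$. This form is
closed, so $C_0$ does not depend on $\lambda$. As $C_0$ is real on $\R_+$ and
purely imaginary on $i\R_+$, it vanishes.
\end{proof}

\paragraph{The Zoll condition}

\begin{Prop}\label{Prop:Zoll}
For small $k\in E$, the metric $\hat g_k=4ab\,dx\,dy$ on $\dS$ is spacelike Zoll.
It is the de Sitter metric for $k=0$. The common length $L(k)$ of its spacelike
geodesics depends smoothly on $k$.
\end{Prop}
\begin{proof}
The assertion for $k=0$ follows from \eqref{eq:std2}. A covector
$c_1dx+c_2dy$ is a unit spacelike covector for $\hat g_k$ exactly when
$c_1c_2=ab$. Hence $(x,y,\lambda)\mapsto a\lambda^{-1}dx+b\lambda\,dy$
identifies $U=\dS\times\R_+$ with one of the two components of the bundle of
such covectors. Every spacelike geodesic, suitably oriented, lifts to $U$. The
form $\vartheta$ is the Liouville form on $U$. Thus $d\vartheta$ has rank two,
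and its kernel is spanned by the geodesic vector field.

Define $\Pi:U\to H^2$ by $\Pi=X/\sqrt{-Q(X)}$. By \eqref{eq:bc} and Proposition
\ref{Prop:Liouville},
\begin{equation}\label{eq:basic}
 d\vartheta=\Pi^*(z_k^*\Upsilon).
\end{equation}
So $\Pi$ is a submersion, and its fibers are tangent to the geodesic vector field.

The map $\Pi$ is proper. To see this, consider the compact set
$$ \bar U=\{(x,\alpha,\theta)\mid 0\le\alpha\le\pi,\ 0\le\theta\le\theta_1\}. $$
By Lemma \ref{Lem:cone}, $X$ is continuous and non-zero on $\bar U$, and $U$ is
exactly the subset where $X$ is not null. The preimage of a compact subset of
$H^2$ is therefore closed in $\bar U$.

By Ehresmann's theorem $\Pi$ is a fiber bundle with compact fibers. Since $H^2$
is contractible and $U$ is connected, each fiber is a circle, and hence a single
closed orbit of the geodesic flow. The fiber projects injectively to $\dS$,
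because $\theta\mapsto\R X(\theta)$ is injective for each $(x,y)$. So every
spacelike geodesic is simple and closed.

The length of the geodesic is the integral of $\vartheta$ over the fiber. By
\eqref{eq:basic}, $d\vartheta$ vanishes on the preimage of any arc in $H^2$, so
Stokes' theorem shows that all these lengths agree. Finally, the fiber over a
fixed point is a compact regular level set which varies smoothly with $k$.
Hence $L$ is smooth.
\end{proof}

We normalize the length by defining $u_k\in C^\infty(\dS)$ through
\begin{equation}\label{eq:uk}
 e^{2u_k}g_0=\bigl(2\pi/L(k)\bigr)^2\,\hat g_k.
\end{equation}
This metric is spacelike Zoll of length $2\pi$. The function $u_k(p)$ is smooth
in $(k,p)$ and vanishes for $k=0$.

\section{The linearized transform}\label{Sect:linear}

In this section we compute the derivative of $k\mapsto u_k$ at the origin and
study its range.

\paragraph{An integral formula}
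For $p\in\dS$ with coordinates $(x,y)$, let $X^0(\theta)$ be the standard curve
with $\alpha=\beta$. It lies in $p^\perp$. We define
\begin{equation}\label{eq:J}
 Jk(p)=\frac{\sin\beta}\pi\int_0^\pi dk_{X^0(\theta)}(p)\,d\theta
 \qquad(k\in\cK).
\end{equation}
Put $\omega=(0,\cos\phi,\sin\phi)$. Then we also have
\begin{equation}\label{eq:J2}
 Jk(p)=\frac{\sin^2\beta}\pi\int_0^\pi dk_{X^0(\theta)}(\omega)\,d\theta.
\end{equation}
Indeed, $v=p-\omega\sin\beta$ lies in $p^\perp$, so
$v=v_1n(x)+v_2n'(\phi)$ for some $v_1,v_2\in\R$. By homogeneity,
$$ dk_{X^0(\theta)}(v)=\frac d{d\theta}
 \Bigl[k(X^0(\theta))\,(v_2\cos\theta-v_1\sin\theta)\Bigr]. $$
The integral of this over $[0,\pi]$ vanishes because $k(-n(x))=-k(n(x))$.

\begin{Prop}\label{Prop:linear}
For every $k\in\cK$ we have $\frac d{dt}\big|_{t=0}u_{tk}=Jk$ and $Jk\in\cN$.
\end{Prop}
\begin{proof}
Apply the construction to $tk$, and denote the derivative at $t=0$ by a dot,
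with $(x,y,\lambda)$ fixed. Undotted quantities are those of \eqref{eq:std}.
Put $\psi=\inn{\dot q}{Dq}$. Since $\inn{\dot q}q=0$ and
$Dq=2\lambda e_+-q=q-2\lambda^{-1}e_-$, we have
$$ \psi=2\inn{\dot Y}{e_+}=-2\inn{\dot{\tilde Y}}{e_-}. $$
Thus $\psi$ is holomorphic in $\tau$ and smooth on the closed upper half plane,
including $\infty$. By \eqref{eq:ab} and \eqref{eq:std2}, it takes the real
values $\psi(0)=-\dot a/a$ and $\psi(\infty)=\dot b/b$. The Schwarz integral
formula gives
\begin{equation}\label{eq:Schwarz}
 \frac{\dot a}a+\frac{\dot b}b=\psi(\infty)-\psi(0)
 =-\frac1\pi\int_{-\infty}^\infty\Imag\psi(\tau)\,\frac{d\tau}\tau.
\end{equation}

We compute $\Imag\psi$ from \eqref{eq:z} and \eqref{eq:bc}. Note that
$q\times Dq=2\,e_-\times e_+=-p$. For $\tau>0$ we have $q=\xi$ and
$\Imag\dot q=-\xi\times\nabla k$, so
$$ \Imag\psi=\inn{\xi\times D\xi}{\nabla k}=-dk_\xi(p). $$
For $\tau<0$ we have $q=i\xi$ and $\Imag(\dot q/i)=\xi\times\nabla k$. Here
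$\psi=-\inn{\dot q/i}{D\xi}$ and $\xi\times D\xi=p$, so
$$ \Imag\psi=\inn{\xi\times D\xi}{\nabla k}=dk_\xi(p). $$
Since $dk$ is homogeneous of degree $-2$, in both cases
$\Imag\psi=Q(X^0)\,dk_{X^0}(p)$. Also $N\sin\theta_1=2\sin\beta$ at $t=0$, whence
\begin{equation}\label{eq:dtau}
 \frac{d\tau}\tau=\frac{\sin\theta_1\,d\theta}{\sin\theta\,\sin(\theta_1-\theta)}
 =-\frac{2\sin\beta}{Q(X^0)}\,d\theta.
\end{equation}
Substitution in \eqref{eq:Schwarz} gives $\dot a/a+\dot b/b=2Jk$. In other words,
$\hat g_{tk}$ has velocity $2(Jk)g_0$.

By Lemma \ref{Lem:first}, $\int_\gamma Jk\,ds=\dot L$ for every spacelike
geodesic $\gamma$. By \eqref{eq:J2}, $|Jk|$ is bounded by a multiple of
$\sin^2\beta=(1+p_0^2)^{-1}$. Take
$\gamma(s)=(\sinh T\sin s,\cosh T\sin s,\cos s)$ and let $T\to\infty$.
Dominated convergence gives $\dot L=0$, and both assertions follow.
\end{proof}

\paragraph{Odd functions}
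Let $\bS^2$ be the Euclidean unit sphere in $\R^3$, with area element $dA$. The
hemispherical transform
$$ \cQ F(\nu)=\frac1{2\pi}\int_{\{\xi\in\bS^2\,\mid\,\xi\cdot\nu>0\}}F\,dA $$
is a bijection of the space of smooth odd functions on $\bS^2$
(see \cite[Appendix A]{Nak}, and also \cite{Rub}).

\begin{Prop}\label{Prop:odd}
Let $f$ be an odd function on $\dS$ such that $f/\sin^2\beta$ extends smoothly
to the closed cylinder. Then $f=Jk$ for some odd $k\in\cK$.
\end{Prop}
\begin{proof}
Let $k$ be odd. Then the integrand in \eqref{eq:J2} has period $\pi$. The plane
$p^\perp$ has Euclidean unit normal
$$ \nu=(1+r^2)^{-1/2}(-r,\cos\phi,\sin\phi),\qquad r=\cos\beta. $$
We have $\omega\equiv(1+r^2)^{-1/2}\nu$ modulo $p^\perp$, and vectors in
$p^\perp$ contribute nothing to the integral, as we saw above. The Euclidean
area spanned by $X^0$ and $(X^0)'$ is $(1+r^2)^{1/2}$. Using homogeneity to move
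the integral to the great circle, and then the divergence theorem, we obtain
$$ Jk(p)=\frac{\sin^2\beta}{2\pi(1+r^2)}\int_{\bS^2\cap p^\perp}dk(\nu)\,d\ell
 =-\frac{\sin^2\beta}{1+r^2}\,(\cQ\Delta_{\bS^2}k)(\nu), $$
where $d\ell$ is Euclidean arc length.

The map $p\mapsto\nu$ is a diffeomorphism of the closed cylinder onto the band
$|\nu_0|\le1/\sqrt2$, and it commutes with the antipodal maps. Hence
$-(1+r^2)f/\sin^2\beta$ extends to a smooth odd function on $\bS^2$. Both $\cQ$
and $\Delta_{\bS^2}$ are bijective on smooth odd functions, so we can solve for
$k|_{\bS^2}$.
\end{proof}

\paragraph{Density of the range}
We use the following result of Helgason
\cite[Chapter I, Theorems 2.4 and 2.6]{Hel}. Let $G(\phi,r)$ be a smooth
function on $(\R/2\pi\Z)\times\R$, supported in $|r|\le r_0$, with
$G(\phi+\pi,-r)=G(\phi,r)$. Suppose that for each $j\ge0$ the moment
$\int G\,r^jdr$ is a homogeneous polynomial of degree $j$ in
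$(\cos\phi,\sin\phi)$. Then there is $F\in C^\infty(\R^2)$, supported in
$|\zeta|\le r_0$, whose integral over the line
$\zeta_1\cos\phi+\zeta_2\sin\phi=r$ is $G(\phi,r)$.

\begin{Prop}\label{Prop:dense}
The space $J(\cK)$ is dense in $\cN$.
\end{Prop}
\begin{proof}
We only need those $k$ which are homogeneous extensions of functions in
$C_c^\infty(\dS)$, taken to be zero where $Q\le0$. For such $k$, formulas
\eqref{eq:J} and \eqref{eq:dtau} give
$$ Jk(p)=\frac1\pi\int_{\Gamma_p}dk_\xi(p)\,ds. $$
Here $\Gamma_p$ is the timelike geodesic $\xi(s)=e^se_+-e^{-s}e_-$. It is the
branch of $\dS\cap p^\perp$ whose future unit tangent satisfies
$\xi\times\xi'=p$. In particular, $J$ commutes with $\SO_0(2,1)$ on these
functions.

Let $\mu$ be a compactly supported distribution on $\dS$ which annihilates all
these $Jk$. By the Hahn--Banach theorem it suffices to show that $\mu$
annihilates $\cN$. After convolution with an approximate identity on
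$\SO_0(2,1)$, we may assume that $\mu\in C_c^\infty(\dS)$, acting through the
area element $dp$.

\smallskip
{\it Step 1: $\mu$ has zero flux across each timelike geodesic.}
The group $\SO_0(2,1)$ acts simply transitively on the pairs $(p,\xi)$ with
$\xi\in\Gamma_p$. The periodic flow $p'=-\xi$, $\xi'=p$ commutes with this
action, so it preserves the invariant measure $dp\,ds$. Integration by parts
along this flow gives
$$ 0=\iint\mu(p)\,dk_\xi(p)\,dp\,ds=\iint d\mu_p(\xi)\,k(\xi)\,dp\,ds. $$
For fixed $\xi$, the point $p$ runs over a timelike geodesic with unit normal
$\xi$, and every timelike geodesic arises in this way. Up to a constant, the
invariant measure is also the product of the area element in $\xi$ and arc
length on this geodesic. Since $k$ is arbitrary, the normal derivative of $\mu$
has zero integral over every timelike geodesic $\Gamma$. In the conformal time
$v=\pi/2-\beta$, for which $r=\sin v$, this reads
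\begin{equation}\label{eq:flux}
 \int_\Gamma(\mu_v\,d\phi+\mu_\phi\,dv)=0.
\end{equation}

\smallskip
{\it Step 2: the moments of $\mu$.}
The curves $\phi=\phi_0+\chi(v)$, where $\chi=\arcsin(c\sin v)$ and $|c|<1$, are
timelike geodesics. They satisfy
$$ 1-\chi'^2=\frac{1-c^2}{\cos^2\chi},\qquad
 \chi''=-\frac{(1-c^2)\sin\chi}{\cos^3\chi}. $$
Write $\mu=\sum_m\mu_m(v)e^{im\phi}$. Taking Fourier coefficients of
\eqref{eq:flux} in $\phi_0$ and integrating by parts, we get
\begin{equation}\label{eq:modes}
 0=\int\mu_m\bigl(im(1-\chi'^2)-\chi''\bigr)e^{im\chi}\,dv
 =(1-c^2)\int\mu_m(v)\,P_m'(c\sin v)\,dv,
\end{equation}
where $P_m(z)=e^{im\arcsin z}/\sqrt{1-z^2}$. This function solves
$(1-z^2)P''-3zP'+(m^2-1)P=0$. Its Taylor coefficients $d_j$ are therefore given by
$$ d_0=1,\qquad d_1=im,\qquad (j+1)(j+2)\,d_{j+2}=\bigl((j+1)^2-m^2\bigr)d_j. $$
So $d_{j+1}=0$ exactly when $|m|\le j$ and $m\equiv j\pmod 2$. Expanding
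\eqref{eq:modes} in powers of $c$, we conclude that
$\int\mu_m(v)\sin^jv\,dv=0$ for all other pairs $(m,j)$.

Put $G=\mu/\sqrt{1-r^2}$, extended by zero. It is smooth and supported in
$|r|\le r_0$ for some $r_0<1$. We have just shown that
$\int G\,r^jdr=\int\mu\sin^jv\,dv$ is a homogeneous polynomial of degree $j$ in
$(\cos\phi,\sin\phi)$. In particular, $G(\phi+\pi,-r)$ has the same moments as
$G(\phi,r)$, so these two functions are equal. Let $F$ be the function given by
Helgason's theorem.

\smallskip
{\it Step 3: conclusion.}
We have $dp=d\phi\,dv/\cos^2v$. For $f\in\cN$, Fubini's theorem and
\eqref{eq:ds} give
$$ \int\mu f\,dp=\iint\frac{Gf}{1-r^2}\,d\phi\,dr
 =\int_{|\zeta|\le r_0}\frac{F(\zeta)}{\sqrt{1-|\zeta|^2}}
 \Bigl(\int_{\gamma_\zeta}f\,ds\Bigr)d\zeta=0. $$
Thus $\mu$ annihilates $\cN$.
\end{proof}

\section{Integration of infinitesimal deformations}\label{Sect:main}

\paragraph{Main theorem}
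We can now prove the results announced in the introduction.

\begin{Thm}\label{Thm:main}
For a smooth symmetric two-tensor $h$ on $\dS$, the following conditions are
equivalent.
\begin{enumerate}
\item $\int_\gamma h(\gamma',\gamma')\,ds=0$ for every spacelike geodesic
$\gamma$ of $g_0$.
\item There is a $C^1$ family $g_t$, $|t|<\delta$, of smooth spacelike Zoll
metrics of length $2\pi$ on $\dS$ which passes through $g_0$ with velocity $h$.
\end{enumerate}
The family can be chosen smooth in $t$ for $t\ne0$. If $h=2fg_0$, it can be
chosen in the conformal class of $g_0$.
\end{Thm}

\begin{Thm}\label{Thm:smooth}
Let $f$ be an odd function on $\dS$ such that $f/\sin^2\beta$ extends smoothly to
the closed cylinder, for example any smooth odd function with compact support.
Then there is a function $w_t(p)$, smooth on $(-\delta,\delta)\times\dS$, with
$w_0=0$ and $\partial_tw_t|_{t=0}=f$, such that every $e^{2w_t}g_0$ is spacelike
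Zoll of length $2\pi$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{Thm:smooth}]
Choose $k$ by Proposition \ref{Prop:odd}, put $w_t=u_{tk}$ as in \eqref{eq:uk},
and apply Proposition \ref{Prop:linear}.
\end{proof}

In Theorem \ref{Thm:main}, condition 2 implies condition 1 by Lemma
\ref{Lem:first}. We prove the converse in two steps.

\paragraph{Conformal deformations}
Let $h=2fg_0$ with $f\in\cN$. By Proposition \ref{Prop:dense} there are
$k_j\in\cK$ with $Jk_j\to f$. Choose a smooth path $k(s)$, $s\ge1$, which equals
$k_j$ for $s$ near $j$ and lies on the segment from $k_j$ to $k_{j+1}$ for
$j\le s\le j+1$. Then $Jk(s)\to f$ as $s\to\infty$.

Let $\|\cdot\|_j$ be the $C^j$ norm on the compact set $\{|p_0|\le j\}$. Apply
the construction to the span of $k_1,\dots,k_{j+1}$. By Proposition
\ref{Prop:linear}, there are positive numbers $\delta_j\downarrow0$ and $C_j$
such that $W(t,s)=u_{tk(s)}$ is defined and smooth for $|t|\le\delta_j$ and
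$j\le s\le j+1$, and satisfies there
$$ \|\partial_tW-Jk(s)\|_j\le1/j,\qquad \|\partial_sW\|_j\le C_j|t|. $$
The second bound holds because $W(0,s)=0$. By the last assertion of Proposition
\ref{Prop:disks}, we can take the $\delta_j$ so small that these definitions of
$W$ agree at integer values of $s$.

Choose a smooth function $s:(0,\delta_1)\to[1,\infty)$ which tends to $\infty$ as
$t\to0$, so slowly that
$$ j\le s(t)\le j+1\quad\Longrightarrow\quad
 t\le\delta_j\ \text{ and }\ C_j\,t\,|s'(t)|\le1/j. $$
To obtain it, let $t$ decrease, keep $s=j$ until $t\le\delta_{j+1}$, and then
raise $s$ to $j+1$ over a sufficiently long interval of $\log t$.

Put $w_t=W(t,s(|t|))$ for $t\ne0$, and $w_0=0$. When $j\le s(|t|)\le j+1$,
$$ \|w_t-t\,Jk(s(|t|))\|_j\le|t|/j,\qquad
 \|\partial_tw_t-Jk(s(|t|))\|_j\le2/j. $$
Hence $w_t/t\to f$ and $\partial_tw_t\to f$ in $C^\infty(\dS)$ as $t\to0$. So
$e^{2w_t}g_0$ is a $C^1$ family with velocity $2fg_0$, and it is smooth for
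$t\ne0$. Each member has the form \eqref{eq:uk}, so it is spacelike Zoll of
length $2\pi$ on all of $\dS$.

\paragraph{General deformations}
Let $h$ satisfy condition 1. For a vector field
$V=V^x\partial_x+V^y\partial_y$, the $dx^2$ and $dy^2$ components of
$\mathcal L_Vg_0$ are $\partial_xV^y/\sin^2\beta$ and
$\partial_yV^x/\sin^2\beta$. Each null line meets the circle $\beta=\pi/2$
exactly once. Integrating along null lines from this circle, we find a smooth
$V$ such that
$$ h=\mathcal L_Vg_0+2fg_0 $$
for some smooth $f$. The tensor $\mathcal L_Vg_0$ has zero integral over every
closed geodesic, so $f\in\cN$. Let $w_t$ be the family constructed above for $f$.

The field $V$ need not be complete, so we cut it off. Take
$\kappa\in C_c^\infty(\R)$ equal to $1$ near $0$. For $t\ne0$, let $\Phi_t$ be
the time-$t$ map of the compactly supported field $\kappa(tp_0)V$, and let
$\Phi_0$ be the identity. Each $\Phi_t$ is a diffeomorphism of $\dS$. On any
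compact set, $\Phi_t$ coincides with the local flow of $V$ for small $|t|$. Thus
$\Phi_t(p)$ is smooth in $(t,p)$, and
$$ g_t=\Phi_t^*\bigl(e^{2w_t}g_0\bigr) $$
has velocity $h$ and all the other required properties. This proves Theorem
\ref{Thm:main}. \qed

\section{Concluding remarks}

\paragraph{Dependence on the parameter}
The proof gives a smooth family whenever $h=\mathcal L_Vg_0+2(Jk)g_0$ with
$k\in\cK$. These tensors are dense among the solutions of \eqref{eq:zero}.
For the other solutions we obtain only $C^1$ dependence at $t=0$, and we do not
know whether this can always be improved.

\paragraph{Classification}
Theorem \ref{Thm:main} determines all tangent directions to the set of spacelike
Zoll metrics of length $2\pi$ at $g_0$. It does not classify the metrics
themselves. The metrics constructed here are smoothly conformal to the de Sitter
plane, whereas \cite{MS2} contains spacelike Zoll cylinders which are not
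$C^2$-conformal to any of its covers. It would be interesting to know whether
these come from boundary conditions that are singular along the light cone.

\appendix
\section{Proof of Proposition \ref{Prop:disks}}\label{App}

For an integer $s\ge0$, let $\mathcal B^s$ be the Sobolev space of order $s$ of
$\R^3$-valued functions with $X(\theta+\pi)=-X(\theta)$. Only the modes
$e^{il\theta}$ with $l$ odd occur. Let $\sH$ be the real operator which
multiplies $e^{il\theta}$ by $i\operatorname{sgn}l$ for $|l|\ge3$, and by $0$ for
$|l|=1$. If $X-\sH F$ is a linear combination of $\cos\theta$ and $\sin\theta$,
then $X+iF$ has no modes with $l\le-3$. In that case $e^{i\theta}(X+iF)$ extends
holomorphically in $w=e^{2i\theta}$. The operator
$$ TF=\sH F-(\sH F)(0)\cos\theta-(\sH F)'(0)\sin\theta $$
is bounded on $\mathcal B^s$ for $s\ge2$.

For $X$ uniformly close to $X^0$, let $\tilde m_k(X)$ be the function equal to
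$m_k(X(\theta))$ on $[0,\pi]$ and extended antiperiodically. Near $\theta=0$ and
$\theta=\pi$, the vector $X(\theta)$ lies in a neighborhood of the light cone on
which $m_k$ is odd for all small $k\in E$. So the formula
$\tilde m_k(X)(\theta)=m_k(X(\theta))$ holds on a fixed open interval containing
$[0,\pi]$. It follows that $(k,X)\mapsto\tilde m_k(X)$ is a smooth map in
$\mathcal B^s$ for each $s\ge2$.

It suffices to solve
\begin{equation}\label{eq:Bishop}
 X=X^0+T\,\tilde m_k(X).
\end{equation}
For $k=0$ the last term vanishes identically. The parameters $(x,\alpha)$ range
over a compact torus. The implicit function theorem therefore gives, for all
small $k$, a unique solution near $X^0$ in $\mathcal B^2$, depending smoothly on
$(k,x,\alpha)$. Uniqueness also gives the compatibility between subspaces.

It remains to prove smoothness in $\theta$. Let $M(\theta)$ be the $\pi$-periodic
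matrix function equal to $dm_k(X(\theta))$ on $[0,\pi]$. For small $k$ we have
$\sup|M|<1$, so $I-\sH M$ is invertible on $\mathcal B^0$. If
$X\in\mathcal B^s$ with $s\ge2$, then $M$ has Sobolev order $s$. Since $\sH$
commutes with translations, induction with difference quotients shows that
$(I-\sH M)^{-1}$ preserves $\mathcal B^j$ for $j\le s$. Differentiating
\eqref{eq:Bishop}, we see that $(I-\sH M)X'$ is a trigonometric polynomial. Hence
$X\in\mathcal B^{s+1}$, and so $X$ is smooth in $\theta$.

The linearization $I-TM$ of \eqref{eq:Bishop} is invertible on $\mathcal B^2$.
It differs from $I-\sH M$ by an operator with values in trigonometric
polynomials, so it is invertible on every $\mathcal B^s$ with $s\ge2$. Apply the
implicit function theorem in $\mathcal B^s$ at each solution. By uniqueness in
$\mathcal B^2$, the map $(k,x,\alpha)\mapsto X$ is smooth with values in every
$\mathcal B^s$, on a neighborhood of $k=0$ independent of $s$. This gives the
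joint smoothness of $X$ and of the holomorphic extension. \qed

\end{document}
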